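\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{color}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bl}{\mathbf l}
\newcommand{\bmm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathbf G}
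\newcommand{\I}{\mathbf I}
\newcommand{\N}{\mathbf N}
\newcommand{\U}{\mathbf U}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}

\title{An Elementary Proof That Unlabeled Path or Loop Lengths\\
Determine Generic Point Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\p$ be a generic configuration of $n$ points in $\RR^d$, with
$d\ge2$. Suppose we are told the lengths of some paths or loops through
$\p$, but not which points they visit. Gkioulekas, Gortler, Theran and
Zickler proved that these numbers determine $\p$, up to congruence and
an integer scale, if the paths or loops allow for trilateration. Their
proof classifies the linear automorphisms of a family of algebraic
varieties, and in the plane it relies on computer algebra.

In this paper we give a short, self-contained proof of their theorem.
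It uses no algebraic geometry of varieties and no machine computation,
and it is the same in every dimension. The main ingredients are a degree
count for polynomials that vanish on generic edge lengths, and a
description of the directions along which the Cayley--Menger
determinant, as a function of unsquared lengths, is at most quadratic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a sensor that sends out a pulse and times the echoes that come
back from a few point scatterers. Each echo reports the length of a loop
through the configuration formed by the sensor and the scatterers. It
does not say which loop was traveled. We would like to know whether such
a list of numbers determines the configuration.

When only single edges are measured, Boutin and Kemper~\cite{BK} showed
that a generic configuration of $n\ge d+2$ points in $\RR^d$ is
determined by the unlabeled list of all its edge lengths. Reconstruction
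from fewer edges by trilateration is studied in~\cite{dux}, and Gortler,
Theran and Thurston~\cite{GTT} proved uniqueness, for $d\ge2$, for every
generically globally rigid graph. Paths and loops are harder, because a
sum of edge lengths might pass for a single edge length. This problem
was solved by Gkioulekas, Gortler, Theran and Zickler~\cite{GGTZ}, whose
main result is Theorem~\ref{thm:main} below. Their argument was later
divided between the two papers~\cite{GGTZsym,GGTZtri}, and we know of no
other proof. Our purpose is to give a simpler one.

\subsection{Unlabeled Trilateration}

Trilateration builds a configuration one point at a time, and each step
involves just $d+2$ points. The edge lengths of $d+2$ points in $\RR^d$
satisfy one equation $F=0$, where $F$ is the Cayley--Menger determinant
written in the unsquared lengths. The heart of the matter is to show
that path or loop lengths of a generic configuration cannot satisfy this
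equation by accident.

In~\cite{GGTZ} this is done with the variety $L_{d,n}$ of complex edge
lengths. A covering space argument shows that it is irreducible, a study
of its tangent spaces reduces the problem to $n=d+2$, and its linear
automorphisms are then classified through its singular locus. For
$d\ge3$ the classification descends to a version of the Boutin--Kemper
theorem. For $d=2$ there are additional automorphisms, the Regge
symmetries. A computer is used to find the whole group and to test each
of $23040$ matrices against the non-negativity conditions for paths and
for loops.

\subsection{General Approach}

We replace all of this with two observations about the polynomial $F$.

The first is a degree count. Suppose that a rational linear map $\E$
sends the edge lengths $\bl$ of a generic configuration to a zero of
$F$. Sort the monomials of $F(\E\bl)$ by the parities of their
exponents. Each group yields a relation among the \emph{squared}
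lengths. Except for the group with all exponents even, these relations
have degree at most $d$, and there are no non-zero relations of such low
degree. So the polynomial $F(\E\bl)$ is even in every variable. When
$\E$ has full rank, it follows quickly that $\E$ involves only $d+2$
points, and that it preserves $F$ up to scale.

The second is that $F$ recognizes vertices. Although $F$ has degree
$2(d+1)$, it grows only quadratically when all the edges at one vertex
are lengthened by the same amount. Up to signs, no other direction has
this property. A linear map that preserves $F$ must permute these
directions, and non-negativity then forces it to be a scaled vertex
relabeling. The automorphism group is never needed.

The outer frame of the proof comes from~\cite{GGTZ}: the dimension count
that makes a competing configuration generic, the reduction to a linear
map on $d+2$ points, and the gluing induction. The degree bound for
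relations is a consequence of the second fundamental theorem for the
orthogonal group~\cite{weyl}, which Boutin and Kemper use for edge
permutations; they also exploit the fact that each vertex occurs at most
twice in a monomial of the Cayley--Menger
determinant~\cite[Section~1.2]{BK}. Singling out a class of vectors that
every symmetry must preserve is the standard approach to linear
preserver problems~\cite{LP}. For $d=2$, our special directions are the
$16$ ``type III'' lines that were found by computer to form an orbit
in~\cite{GGTZ}. What is new here is the use of parity, the description
of these directions by degree, and the way that non-negativity is
applied to them.

\section{Definitions and Main Results}
\label{sec:defs}

Our terminology follows~\cite{GGTZ}. Throughout, $d\ge2$ and
$n\ge d+2$, and we write $N:=\binom n2$, $C:=\binom{d+1}2$ and
$D:=\binom{d+2}2$.

\begin{definition}
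A \defn{configuration} is a sequence $\p=(\p_1,\dots,\p_n)$ of points in
$\RR^d$. It is \defn{generic} if its $dn$ coordinates are algebraically
independent over $\QQ$. For an edge $ij$ of the complete graph $K_n$, we
set $l_{ij}(\p):=|\p_i-\p_j|$ and $m_{ij}(\p):=l_{ij}(\p)^2$. These are
the coordinates of two vectors $l(\p),m(\p)\in\RR^N$. Squares of vectors
are taken coordinatewise. For a sequence $T$ of distinct vertices,
$\p_T$ is the corresponding subconfiguration.
\end{definition}

\begin{definition}
A \defn{path} is a sequence $[i_1,\dots,i_z]$ of vertices in which
consecutive vertices differ. It is a \defn{loop} if $i_1=i_z$. The loops
$[i,j,i]$ and $[i,j,k,i]$ are called a \defn{ping} and a \defn{triangle}
at $i$. We identify a path $\alpha$ with its vector $(\alpha^e)$ of edge
multiplicities, so that its length is
$\la\alpha,\p\ra:=\sum_e\alpha^e\,l_e(\p)$.

A \defn{measurement ensemble} $\balpha$ is a finite sequence of
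non-negative integer vectors indexed by the edges, and
$\la\balpha,\p\ra$ is the sequence of their lengths. It is a path
(resp.\ loop) ensemble if it consists of paths (resp.\ loops), and it is
\defn{$b$-bounded} if no multiplicity exceeds $b$.
\end{definition}

\begin{definition}
\label{def:tri}
A path ensemble \defn{allows for trilateration} if the vertices can be
numbered so that it includes:
i) all the edges among the \defn{base} vertices $1,\dots,d+2$;
ii) for each $j>d+2$, the edges $[i_1,j],\dots,[i_{d+1},j]$, for some
distinct $i_1,\dots,i_{d+1}<j$.

A loop ensemble \defn{allows for trilateration} if the vertices can be
numbered so that it includes:
i) all the pings and triangles at $1$ among the base vertices
$1,\dots,d+2$;
ii) for each $j>d+2$, the ping $[i_1,j,i_1]$ and the triangles
$[i_1,i_2,j,i_1],\dots,[i_1,i_{d+1},j,i_1]$, for some distinct
$i_1,\dots,i_{d+1}<j$.

In both cases, any further paths or loops may be present.
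\end{definition}

\subsection{Results}

We will prove the following theorem of~\cite{GGTZ}. As
in~\cite{GGTZtri}, the members of the competing ensemble $\bbeta$ need
not be paths.

\begin{mdframed}
\begin{theorem}
\label{thm:main}
Let $d\ge2$, let $\p$ be a generic configuration of $n\ge d+2$ points in
$\RR^d$, and let $\balpha$ be a path or loop ensemble that allows for
trilateration. Let $\q$ be any configuration of $n$ points in $\RR^d$,
and $\bbeta$ any measurement ensemble, with
$\la\balpha,\p\ra=\la\bbeta,\q\ra$.

Then there is an integer $s\ge1$ such that, after a relabeling of the
vertices of $\q$ and $\bbeta$, the configuration $s\cdot\q$ is congruent
to $\p$ and $\bbeta=s\cdot\balpha$. If $\bbeta$ also allows for
trilateration, then $s=1$.

For each $b$ there is a non-zero polynomial $\phi$ on $\RR^{dn}$,
depending only on $b$, $d$ and $n$, such that for $b$-bounded $\balpha$
and $\bbeta$ these conclusions hold for every $\p$ in the Zariski open
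set $\{\phi\ne0\}$.
\end{theorem}
\end{mdframed}

\subsection{Organization}

Section~\ref{sec:rel} contains the degree count. In
Section~\ref{sec:maps} we use it to reduce to $d+2$ points, and in
Section~\ref{sec:auto} we treat the non-negative symmetries of $F$.
These are combined in Section~\ref{sec:consist}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:rigid}. Beyond
basic algebra and calculus, the only outside result we use is the
Tarski--Seidenberg theorem, for the last statement of
Theorem~\ref{thm:main}.

\section{Relations Among Lengths}
\label{sec:rel}

In this section we study the polynomials of low degree that vanish on
edge lengths.

\begin{definition}
For $\bmm\in\RR^N$ and a vertex $k$, the \defn{Gram matrix} $\G$ based
at $k$ has entries
\[
  G_{ij}:=\tfrac12\,(m_{ik}+m_{jk}-m_{ij}),\qquad i,j\ne k,
\]
where $m_{ii}:=0$. The map $\bmm\mapsto\G$ is a linear bijection onto
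the symmetric matrices of size $n-1$. For $\bmm=m(\x)$ we get
$G_{ij}=(\x_i-\x_k)\cdot(\x_j-\x_k)$, so configurations in $\RR^d$ give
exactly the positive semidefinite matrices of rank at most $d$.

When $n=d+2$, we define the \defn{Cayley--Menger determinant} in its
squared and unsquared forms by
\[
  \Delta(\bmm):=\det\G,\qquad F(\w):=\Delta(\w^2),
  \qquad \bmm,\w\in\RR^D .
\]
\end{definition}

The matrix $\G$ represents the form $-\frac12\sum_{i,j}m_{ij}x_iy_j$ on
the hyperplane $\sum_i x_i=0$, in the basis $e_i-e_k$. These bases
differ by matrices of determinant $\pm1$, so $\Delta$ does not depend on
$k$. Thus $F$ is invariant under vertex relabelings, and in particular
it involves all $D$ variables. It is homogeneous of degree $2(d+1)$, and
it vanishes on the edge lengths of any $d+2$ points in $\RR^d$.

\begin{definition}
A \defn{relation} is a polynomial $Q$ with $Q(m(\x))=0$ for all
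configurations $\x$ of $n$ points in $\RR^d$. A configuration $\q$ is
\defn{length-generic} if every polynomial over $\QQ$ that vanishes at
$m(\q)$ is a relation. Generic configurations are clearly
length-generic.
\end{definition}

The goal of this section is the following.

\begin{theorem}
\label{thm:even}
Let $\q$ be length-generic, and let $P$ be a homogeneous polynomial over
$\QQ$ of degree $2(d+1)$ with $P(l(\q))=0$. Then $P(\bl)=Q(\bl^2)$ for
some relation $Q$.
\end{theorem}

We need two classical facts, and we include their proofs. The first is
an instance of Kummer theory (see~\cite[Chapter~VI]{lang}).

\begin{lemma}
\label{lem:kummer}
Let $\q$ be length-generic. Then the $2^N$ products
$l^S:=\prod_{e\in S}l_e(\q)$, where $S$ ranges over the sets of edges,
are linearly independent over the field $K:=\QQ(m(\q))$. In particular,
the edge lengths of $\q$ are linearly independent over $\QQ$.
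\end{lemma}

\begin{proof}
Let $\x$ be a configuration of indeterminates. Since $\q$ is
length-generic, $m_e(\q)\mapsto m_e(\x)$ defines an embedding of $K$ in
$\QQ(\x)$. The real zero set of the quadratic form $m_e(\x)$ has
codimension $d\ge2$, so this form has no linear factor over $\QQ$. The
$m_e(\x)$ are therefore pairwise non-proportional irreducibles. By
unique factorization, no non-empty product of distinct ones is a square
in $\QQ(\x)$. Hence $l^S\notin K$ for $S\ne\emptyset$.

Number the edge lengths of $\q$ as $l_1,\dots,l_N$, and let
$K_{(r)}:=K(l_1,\dots,l_r)$. We claim that $l^S\notin K_{(r)}$ for every
non-empty $S\subseteq\{r+1,\dots,N\}$. We have just seen this for $r=0$.
Assume it for $r-1$, and suppose that $l^S=x+y\,l_r$ with
$x,y\in K_{(r-1)}$. Squaring, and using $l_r\notin K_{(r-1)}$, we get
$xy=0$. So $l^S$ or $l^Sl_r$ lies in $K_{(r-1)}$, a contradiction. Thus
each extension $K_{(r)}/K_{(r-1)}$ has basis $1,l_r$, and the lemma
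follows.
\end{proof}

\begin{lemma}
\label{lem:degree}
Let $Q$ be a homogeneous relation. If its degree is at most $d$, then
$Q=0$. If its degree is $d+1$ and $n=d+2$, then $Q$ is a constant
multiple of $\Delta$.
\end{lemma}

\begin{proof}
Regard $Q$ as a polynomial in the Gram matrix. For an orthogonal matrix
$\U$, let $f(\lambda):=Q(\U\operatorname{diag}(\lambda)\U^\top)$. This
polynomial vanishes when $\lambda$ is non-negative with at most $d$
non-zero entries, and hence on every $d$-dimensional coordinate
subspace. So each of its monomials contains at least $d+1$ different
variables. In the first case this gives $f=0$. In the second it gives
$f=c\,\lambda_1\cdots\lambda_{d+1}$, where $c=f(1,\dots,1)=Q(\I)$ does
not depend on $\U$. Every real symmetric matrix has the form
$\U\operatorname{diag}(\lambda)\U^\top$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
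Group the monomials of $P$ by the set $S$ of variables that have an odd
exponent:
\[
  P(\bl)=\sum_S\Big(\prod_{e\in S}l_e\Big)\,Q_S(\bl^2).
\]
By Lemma~\ref{lem:kummer}, each $Q_S$ vanishes at $m(\q)$, and so it is
a relation. For $S\neq\emptyset$, it is homogeneous of degree less than
$d+1$, so it is zero by Lemma~\ref{lem:degree}.
\end{proof}

\section{Linear Maps to $\RR^D$}
\label{sec:maps}

Next we show that a linear map which produces a zero of $F$ can only
involve $d+2$ points.

\begin{theorem}
\label{thm:support}
Let $\q$ be length-generic, and let $\E$ be a rational $D\times N$
matrix of rank $D$ with $F(\E\,l(\q))=0$. Then the non-zero columns of
$\E$ are indexed by the edges of a $K_{d+2}$ subgraph of $K_n$. They
form an invertible matrix $\A$, and $F(\A\w)=c\,F(\w)$ identically, for
some constant $c$.
\end{theorem}

\begin{proof}
Let $P(\bl):=F(\E\bl)$. By Theorem~\ref{thm:even}, $P(\bl)=Q(\bl^2)$ for
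a homogeneous relation $Q$ of degree $d+1$.

i) If a polynomial is even in every variable, then its non-zero partial
derivatives are linearly independent, because each is odd in its own
variable and even in the others. This applies to both $F$ and $P$. Now
\[
  \partial_fP(\bl)=\sum_e E_{e,f}\,(\partial_eF)(\E\bl),
\]
and since $\E$ is onto, the $D$ polynomials $(\partial_eF)(\E\bl)$ are
linearly independent. So the column $f$ of $\E$ is non-zero exactly when
$l_f$ occurs in $P$, and the non-zero columns are linearly independent.
Hence there are exactly $D$ of them. Let $H$ be the graph formed by
these $D$ edges and their endpoints. Its edges index the variables that
occur in $Q$.

ii) Suppose that a vertex $i$ of $H$ has degree $k\le d$. Write
$Q=\sum_\mu \mu\,Q_\mu$, where $\mu$ ranges over the monomials in the
$k$ variables at $i$, and the $Q_\mu$ involve only edges that avoid $i$.
Take a generic configuration $\x$, and move only the point $\x_i$. The
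values $Q_\mu(m(\x))$ stay fixed. The $k$ squared lengths at $i$ have
linearly independent gradients $2(\x_i-\x_j)$, so they cover an open
subset of $\RR^k$. Thus every $Q_\mu$ vanishes at $m(\x)$, and so it is
a relation. For $\mu\ne1$ its degree is at most $d$, so $Q_\mu=0$ by
Lemma~\ref{lem:degree}. Then no variable at $i$ occurs in $Q$, a
contradiction.

iii) So $H$ has minimum degree at least $d+1$, and hence at least $d+2$
vertices. Since it has only $(d+2)(d+1)/2$ edges, it is a $K_{d+2}$. Now
$Q$ is a relation for $d+2$ points, and Lemma~\ref{lem:degree} gives
$Q=c\,\Delta$.
\end{proof}

\section{Non-negative Symmetries of $F$}
\label{sec:auto}

In this section, all vectors are indexed by the edges of $K_{d+2}$. We
handle paths and loops together by means of the following matrix.

\begin{definition}
The \defn{loop matrix} $\N$ is the invertible $D\times D$ matrix that
turns edge lengths into the lengths of the pings and triangles at vertex
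$1$:
\[
  (\N\w)_{1j}:=2w_{1j},\qquad
  (\N\w)_{jk}:=w_{1j}+w_{jk}+w_{1k},\qquad j,k\ne1 .
\]
\end{definition}

\begin{theorem}
\label{thm:auto}
Let $\A$ be an invertible real $D\times D$ matrix with
$F(\A\w)=c\,F(\w)$ identically, for some constant $c$. Suppose that the
entries of $\N\A$ are non-negative. Then $\A$ is a positive multiple of
a permutation matrix induced by a vertex relabeling.
\end{theorem}

We will recover the vertices from the degree of $F$ along lines.

\begin{definition}
Let $W_i\subset\RR^D$ be the space of vectors supported on the $d+1$
edges at the vertex $i$, and let $\one_i\in W_i$ be the indicator vector
of these edges. A \defn{star} with \defn{center} $i$ is a non-zero
vector in $W_i$ whose entries on these edges all have the same absolute
value.
\end{definition}

\begin{lemma}
\label{lem:star}
The polynomial $F(\w+t\one_i)$ has degree at most $2$ in $t$.
Conversely, if $\bu\in\RR^D$ is non-zero and $F(\w+t\bu)$ has degree at
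most $2$ in $t$ for all $\w$, then $\bu$ is a star.
\end{lemma}

\begin{proof}
Form the Gram matrix of $(\w+t\one_i)^2$, based at a vertex other than
$i$. Its $(i,i)$ entry is quadratic in $t$. The other entries of row and
column $i$ are at most linear, since the terms in $t^2$ cancel, and the
remaining entries are constant. This gives the first statement.

For the converse, given a polynomial $g(\bmm)$, let $\delta(g)$ be the
degree in $t$ of $g((\w+t\bu)^2)$, with $\w$ indeterminate. We are
assuming that $\delta(\Delta)\le2$. The identity
\[
  \frac{\partial}{\partial w_e}\,g\big((\w+t\bu)^2\big)
  =2(w_e+tu_e)\,(\partial_eg)\big((\w+t\bu)^2\big)
\]
shows that $\delta(\partial_eg)\le\delta(g)$ always, and that
$\delta(\partial_eg)\le\delta(g)-1$ if $u_e\ne0$. In particular, no
directional derivative raises $\delta$. The principal minors of a Gram
matrix are obtained by differentiating $\Delta$ with respect to diagonal
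entries, so they all have $\delta\le2$.

Let $u_{ij}\ne0$, let $k$ and $h$ be any two further vertices, and use
the Gram matrix based at $k$. The variable $m_{ij}$ appears only in
$G_{ij}=G_{ji}$. Differentiating the principal minor on $\{i,j\}$ once
with respect to $m_{ij}$ gives $G_{ij}=(m_{ik}+m_{jk}-m_{ij})/2$.
Differentiating the principal minor on $\{i,j,h\}$ twice gives
$-G_{hh}/2=-m_{kh}/2$. So these two linear forms have $\delta\le1$. For
a linear form $g$, the coefficient of $t^2$ is $g(\bu^2)$. We conclude
that, for all distinct $i,j,k,h$,
\begin{equation}
\label{eq:star}
  u_{ij}\ne0\quad\Longrightarrow\quad
  u_{ij}^2=u_{ik}^2+u_{jk}^2\quad\text{and}\quad u_{kh}=0 .
\end{equation}

By \eqref{eq:star}, any two edges in the support of $\bu$ meet, and
there are two such edges, say $ij$ and $ik$. The first equation, applied
to both of them, gives $u_{jk}=0$. Any other edge that avoids $i$ is
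disjoint from $ij$ or from $ik$. So $\bu\in W_i$, and the first equation
now gives $u_{ih}^2=u_{ij}^2$ for every $h\ne i,j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
Let $\bu_i:=\A\one_i$ be the sum of the columns of $\A$ indexed by the
edges at $i$. Since $F(\w+t\bu_i)=c\,F(\A^{-1}\w+t\one_i)$, the two
halves of Lemma~\ref{lem:star} show that $\bu_i$ is a star. Call its
center $\pi(i)$.

i) Suppose that $\pi(i)=k\ne1$. The definition of $\N$ shows that
$\N W_k=W_k$, so $\N\bu_i\in W_k$. This vector is the sum of the columns
of $\N\A$ at $i$. They are non-negative, so each of them lies in $W_k$.
Hence $\A W_i\subseteq W_k$, with equality by dimension. Suppose instead
that $\pi(i)=1$. Then $\N\bu_i\ge0$ shows that $\bu_i$ is a positive
multiple of $\one_1$. Since $\A$ is invertible, in neither case can
another vertex have the same image under $\pi$.

ii) So $\pi$ is a permutation, and we can relabel the vertices that
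index the columns to make it the identity. Then $\bu_1=s\one_1$ for some
$s>0$, and $\A W_k=W_k$ for all $k\ne1$. Let $j,k\ne1$ be distinct.
Column $1j$ lies in $W_j$. Column $jk$ lies in $W_j\cap W_k$, so it has
a single non-zero entry $y$, in row $jk$. This is also an entry of
$\N\A$, so $y>0$. Using $\bu_1=s\one_1$, we see that the rows
$1j,1k,jk$ of $\A$ vanish outside the columns $1j,1k,jk$, where they
read
\[
  \begin{pmatrix} s&0&0\\ 0&s&0\\ x&-x&y\end{pmatrix}
\]
for some $x$. The star $\bu_j$ has entries $s$ and $y+x$, and the star
$\bu_k$ has entries $s$ and $y-x$. Thus $|y+x|=s=|y-x|$, which forces
$x=0$ and $y=s$. As $j$ and $k$ were arbitrary, $\A=s\I$.
\end{proof}

\begin{remark}
For $d=2$, the Regge symmetries preserve $F$, and so they do permute the
stars. They are excluded by the hypothesis on $\N\A$, with no separate
argument.
\end{remark}

\section{Consistency Implies Correctness}
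\label{sec:consist}

We can now say that measurements which look as if they come from $d+2$
points really do.

\begin{theorem}
\label{thm:consist}
Let $\q$ be length-generic. Let $\w\in\RR^D$ satisfy $F(\w)=0$ and have
coordinates that are linearly independent over $\QQ$. Suppose that each
coordinate of $\N\w$ is a non-negative rational combination of the edge
lengths of $\q$. Then $\w=s\cdot l(\q_T)$ for some sequence $T$ of $d+2$
distinct vertices and some rational $s>0$.
\end{theorem}

\begin{proof}
We can write $\w=\E\,l(\q)$, where $\E$ is rational and $\N\E$ is
non-negative. A linear dependence among the rows of $\E$ would give a
rational one among the coordinates of $\w$, so $\E$ has rank $D$. By
Theorem~\ref{thm:support}, its non-zero columns are indexed by a
$K_{d+2}$, and they form a matrix to which Theorem~\ref{thm:auto}
applies.
\end{proof}

Since $\N$ is non-negative, the hypothesis on $\N\w$ holds in particular
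when the coordinates of $\w$ are themselves such combinations. So this
one statement serves for paths and for loops, in both the base step and
the inductive step.

\section{Global Rigidity}
\label{sec:rigid}

Let $\p$, $\q$, $\balpha$ and $\bbeta$ be as in Theorem~\ref{thm:main},
with $\p$ generic and its vertices numbered as in
Definition~\ref{def:tri}. Let $\bv:=\la\balpha,\p\ra=\la\bbeta,\q\ra$.
First we use the assumption that $\q$ has only $n$ points.

\begin{lemma}
\label{lem:generic}
The configuration $\q$ is length-generic.
\end{lemma}

\begin{proof}
For $k=1,\dots,d$, call the coordinates $k,\dots,d$ of the $k$th point
of a configuration \defn{pinned}. There are $C$ of these. By the
Gram--Schmidt process, every configuration is congruent to one whose
pinned coordinates are zero.

Let $K$ be the field of real numbers that are algebraic over the field
generated by $\bv$ and the pinned coordinates of $\p$. We show by
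induction on $j$ that $\p_j\in K^d$. All the coordinates of $\p_1$ are
pinned. For $j>1$, let $r:=\min(j-1,d)$. The distances from $\p_j$ to
some $r$ earlier points lie in $K$: by Definition~\ref{def:tri}, they
are rational combinations of entries of $\bv$ and distances between
earlier points. The last $d-r$ coordinates of $\p_j$ are pinned. So the
vector $\y\in\RR^r$ of its first $r$ coordinates has squared distances
in $K$ from $r$ points of $K^r$, which are affinely independent because
$\p$ is generic. Subtracting one of these $r$ equations from the others
confines $\y$ to a line defined over $K$. On this line the remaining
equation is a quadratic with positive leading coefficient. Hence
$\y\in K^r$.

Since $\p$ is generic, it follows that $\QQ(\bv)$ has transcendence
degree at least $dn-C$. Now move $\q$ so that its pinned coordinates are
zero. The entries of $\bv$ are algebraic over the field generated by the
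other $dn-C$ coordinates of $\q$, so these coordinates are algebraically
independent. A polynomial over $\QQ$ that vanishes at $m(\q)$ therefore
vanishes at $m(\x)$ whenever the pinned coordinates of $\x$ are zero,
and hence for all $\x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a number \emph{available} if it is a non-negative rational
combination of the edge lengths of $\q$. The entries of $\bv$ are
available, and so are sums of available numbers. For any sequence $T$ of
$d+2$ distinct vertices, $l(\p_T)$ is a zero of $F$, and its coordinates
are linearly independent over $\QQ$ by Lemma~\ref{lem:kummer}. So, by
Lemma~\ref{lem:generic}, we can apply Theorem~\ref{thm:consist} to
$\w=l(\p_T)$ whenever the pings and triangles of $\p_T$ at its first
point have available lengths.

\medskip\noindent\textbf{Base step.}
This condition holds for $T=(1,\dots,d+2)$, by Definition~\ref{def:tri}.
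Configurations with the same edge lengths are congruent. So there is a
rational $s>0$ such that, after relabeling $\q$ and moving it by a
congruence, $\p_i=s\q_i$ for all $i\le d+2$. (Every relabeling of $\q$
is also applied to $\bbeta$.)

\medskip\noindent\textbf{Inductive step.}
Let $j>d+2$, and suppose that $\p_i=s\q_i$ for all $i<j$. Then all the
distances among $\p_1,\dots,\p_{j-1}$ are available. Take
$T=(i_1,\dots,i_{d+1},j)$ from Definition~\ref{def:tri}. In the path
setting, the edges of $\p_T$ at $j$ are measured. In the loop setting,
the ping and triangles at $i_1$ that visit $j$ are measured. Either way,
Theorem~\ref{thm:consist} applies, and gives
$l(\p_T)=s'\cdot l(\q_{T'})$ for some $T'=(k_1,\dots,k_{d+1},k)$ and
some rational $s'>0$. For $\mu<\nu\le d+1$ we then have
\[
  s\,l_{i_\mu i_\nu}(\q)=l_{i_\mu i_\nu}(\p)=s'\,l_{k_\mu k_\nu}(\q).
\]
By Lemma~\ref{lem:kummer}, $s'=s$ and $\{k_\mu,k_\nu\}=\{i_\mu,i_\nu\}$.
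Since $d+1\ge3$, this forces $k_\mu=i_\mu$ for every $\mu$. Thus $\p_j$
and $s\q_k$ have the same distances from the $d+1$ affinely independent
points $\p_{i_\mu}$, and so they coincide. The points of $\p$ are
distinct, so $k\ge j$. After exchanging the labels $k$ and $j$ in $\q$,
we have $\p_i=s\q_i$ for all $i\le j$.

\medskip\noindent\textbf{The scale.}
The induction ends with $\p=s\cdot\q$. Then
$\la\bbeta,\q\ra=\la\balpha,\p\ra=\la s\cdot\balpha,\q\ra$, and
Lemma~\ref{lem:kummer} gives $\bbeta=s\cdot\balpha$. An ensemble that
allows for trilateration includes a single edge or a triangle, so one of
its multiplicities equals $1$. Applied to $\balpha$, this shows that $s$
is an integer. If it also applies to $\bbeta$, then $1/s$ is an integer
too, and $s=1$.

\medskip\noindent\textbf{Bounded ensembles.}
Fix $b$, and let $B\subset\RR^{dn}$ be the set of all $\p$ for which the
conclusions fail for some $\q$ and some $b$-bounded $\balpha$ and
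$\bbeta$ that satisfy the hypotheses. We have shown that $B$ contains no
generic point. The hypotheses and conclusions depend on the two
ensembles only through the set of pairs $(\alpha_k,\beta_k)$ of
corresponding members, and there are finitely many such sets. There are
also finitely many relabelings, and finitely many possible scales
$s\le b$. Congruence is expressed by equality of edge lengths. So $B$ is
defined by a first-order formula over the ordered field $\RR$, with
rational coefficients.

The Tarski--Seidenberg theorem~\cite[Chapter~2]{BPR} says that
membership in such a set is determined by the signs of finitely many
non-zero polynomials over $\QQ$. Let $\phi$ be their product. If
$\phi(\p)\ne0$, then these signs are constant on a neighborhood of $\p$.
This neighborhood contains a generic point, which is not in $B$. Hence
$\p\notin B$.
\end{proof}

\end{document}
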